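\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{informal}{Informal Theorem}
\newcommand{\reg}{\mathrm{Regret}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\Myer}{\mathrm{Myer}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\eps}{\varepsilon}

\title{Is Strategic Robustness Free?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer who learns to bid in repeated first-price auctions wants low \emph{regret}. She also wants \emph{strategic robustness}: the seller should not earn more from her than the monopoly revenue $\Myer(F)$ per round. For an unknown value distribution $F$ and $K$ positive bids, Cai, Luo, Wei and Zheng bound both the regret and the seller's excess revenue by $O(\sqrt{T(\log K+\log(T/\delta))})$ with probability $1-\delta$.

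We remove both logarithms from the regret, and we remove the excess altogether. One algorithm, which knows neither $F$ nor $T$, has regret at most $80\sqrt T$ and yields revenue at most $T\cdot\Myer(F)$. The bounds have no failure probability. They hold for all $T$ and all $F$ at once, atoms included, and for every closed bid set, including $[0,1]$. The regret is optimal up to the constant. We then determine how far below $T\cdot \Myer(F)$ the revenue can be pushed. Cutting it by a fraction $\eps\le 1/2$ costs regret $(\ln\frac1{1-\eps}-\eps)\,T\cdot\Myer(F)$ in the worst case, up to $O(\sqrt T)$ errors. So the best excess compatible with $O(\sqrt T)$ regret is $-\Theta(T^{3/4})$. For $n$ buyers with unknown distributions, we obtain $O(\sqrt T)$ regret and $O(n\sqrt T)$ excess.
\end{abstract}

\section{Introduction}

Bids in online advertising auctions are placed by learning algorithms, and the seller can often predict how these algorithms react. The standard requirement on such an algorithm is \emph{no regret}: it should do almost as well as the best fixed map from values to bids. This does not protect the buyer from a seller who moves the reserve price in order to steer the algorithm. An algorithm is \emph{strategically robust} if such steering earns the seller little more than the optimal one-shot auction would.

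Known algorithms with both properties give up something in each. Their regret exceeds the optimal rate $\sqrt T$ by factors that grow with the number of bids or with the horizon, and the seller keeps a positive excess. We ask whether these losses are needed.
\begin{equation}
\textit{Can a buyer have optimal regret while conceding no excess revenue at all?}\tag{$\star$}
\end{equation}

\paragraph{Robust No-Regret Bidding}
The buyer draws a value from $F$ in each of $T$ auctions, and learns the minimum winning bid afterwards. The \emph{excess} is the seller's revenue minus $T\cdot\Myer(F)$. Braverman, Mao, Schneider and Weinberg~\cite{BMSW18} showed that mean-based learners can concede a linear excess, and gave a learner with sublinear excess. Kumar, Schneider and Sivan~\cite{KSS24} showed that gradient ascent in quantile space has regret and excess $O(\sqrt T)$ for a fixed bid grid. They also showed that $\Omega(\sqrt T)$ regret is unavoidable, even when no robustness is required.

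Cai, Luo, Wei and Zheng~\cite{CLWZ26}, and independently Zhao~\cite{Zha26}, proved that any online linear optimization (OLO) algorithm can replace gradient ascent. The former paper is our starting point. It treats unknown distributions, and it reaches constant excess when $F$ is known. Table~\ref{tab} lists the resulting bounds, which are the best that we know of.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
 & Distribution & Regret & Excess\\
\midrule
\cite{CLWZ26,Zha26} & known, continuous & $O(\sqrt{T\log K})$ & $O(\sqrt{T\log K})$\\
\cite{CLWZ26} & known, continuous & $O(\sqrt{T\log (KT)})$ & $O(1)$\\
\cite{CLWZ26}, w.p.\ $1-\delta$ & unknown, continuous & $O(\sqrt{T\log (KT/\delta)})$ & $O(\sqrt{T\log (KT/\delta)})$\\
\midrule
Theorem~\ref{thm:main}, always & unknown, arbitrary & $80\sqrt T$ & $0$\\
Corollary~\ref{cor}, in expectation & unknown, arbitrary & $105\sqrt T$ & $12\sqrt T-\Myer(F)\,T^{3/4}$\\
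\bottomrule
\end{tabular}
\caption{Upper bounds for one buyer in first-price auctions with $K$ positive bids.}\label{tab}
\end{table}

\subsection{Our Contributions}

\paragraph{Optimal Regret with Zero Excess} The answer to $(\star)$ is yes, and the algorithm does not even estimate $F$.

\begin{informal}
For any closed bid set there is an algorithm such that, for every $T$ and every behavior of the seller, each value $v\in[0,1]$ has regret $O(\sqrt T)$, and the revenue is at most $T\cdot\Myer(F)$ for every $F$.
\end{informal}

Like the results of~\cite{CLWZ26}, this comes from a black-box reduction. Ours turns an OLO algorithm with regret $g$ into a bidder with regret $g+O(\sqrt T)$ and zero excess (Theorem~\ref{thm:reduction}). It applies to all auction formats in which the allocation and the payment are monotone in the buyer's bid. Unlike the strategies in~\cite{KSS24,CLWZ26}, ours are randomized. This is necessary once $F$ may have atoms.

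\paragraph{The Trade-off between Regret and Revenue} The excess can be negative, so zero is not the end of the question. We find the optimal curve.

\begin{informal}
Let $\eps\in[0,1/2]$. Up to $O(\sqrt T)$ terms, a buyer who does not know $F$ can hold the revenue to $(1-\eps)T\cdot\Myer(F)$ with regret $(\ln\frac1{1-\eps}-\eps)T\cdot\Myer(F)$. For some $F$, no algorithm does better, even if it knows $F$ and the reserve price never moves.
\end{informal}

\paragraph{Multiple Buyers} With $n$ buyers, Zhao~\cite{Zha26} obtains regret $O(\sqrt{T\log K})$ and excess $O(n\sqrt{T\log K})$ when each buyer knows her distribution. In first-price auctions we remove both this knowledge and the dependence on $K$ (Theorem~\ref{thm:multi}). We do not reach zero excess in this setting.

\subsection{Technical Overview}

\paragraph{One Constraint for All Distributions} Every distribution satisfies $\Prob(V\ge v)\le\Myer(F)/v$. If payments increase with the value, it therefore suffices to control the revenue under the equal-revenue measure with tail $1/v$. Robustness for all $F$ becomes one linear constraint that does not involve $F$. We satisfy it up to $O(\sqrt T)$. This error is multiplied by $\Myer(F)$, so $O(\sqrt T)$ rounds of bidding zero cancel it for every $F$.

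\paragraph{A Potential without a Union Bound} We split the values into about $\sqrt T$ types. Each type has its own no-regret advisor, which may well be manipulable. We combine their advice into one monotone strategy by choosing, for each bid, the lowest type that bids at least that much. Exponential weights over the types would cost a factor $\sqrt{\log T}$. We use the sum of the fourth powers of their regrets instead. A type at distance $d$ from the relevant threshold has a favorable drift proportional to $d$, which cancels its second-order term up to $O(1/d^2)$. These remainders are summable.

\paragraph{Removing the Number of Bids} Raising a bid by $d$, while staying below the value, loses at most $d$. We place the bids on a binary tree and run one-dimensional gradient ascent at every node. A node of width $\ell$ moves left slowly, so its total movement is small and its regret is $O(\sqrt{\ell T})$. The sum along a path is geometric.

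\subsection{Additional Related Works}

Our potential argument follows Blackwell's approachability~\cite{Bla56}, in the potential-based form of~\cite{CL03}. Clipping regrets at zero is borrowed from regret matching$^+$~\cite{Tam14}. Randomizing between two adjacent grid points at a sign change is a device from calibration~\cite{Fos99}. Writing utilities in terms of bid tails and quantiles is due to~\cite{KSS24}, who also use an equal-revenue example. Section~\ref{sec:tradeoff} moves value mass to zero, as the dominated empirical distribution of~\cite{CLWZ26} does, but by an amount that is learned online.

The tree of bids is a form of algorithmic chaining~\cite{CGGG17}. Han et al.~\cite{HZFOW20} combined chaining with the one-sided Lipschitz property of first-price utilities. They obtain $O(\sqrt T\log T)$ regret against Lipschitz strategies when the values are adversarial, and do not consider robustness. Square-root losses against approximately optimal agents appear in principal-agent problems~\cite{LC25} and in first-price auctions with known values~\cite{Che26}. Collina et al.~\cite{CFLW26} study non-manipulability of several learners in general games.

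\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $y_+=\max\{y,0\}$.

\paragraph{Auction formats} The bid set $\B\subseteq[0,1]$ is closed and contains $0$. From the buyer's side, auction $t$ is described by a winning probability $x_t(b)$ and an expected payment $p_t(b)$ for each bid $b$. The format is \emph{monotone} if $x_t,p_t:\B\to[0,1]$ are non-decreasing and $p_t(0)=0$. All formats in this paper are monotone. In a \emph{first-price auction},
\[
x_t(b)=\one(b\ge h_t),\qquad p_t(b)=b\cdot\one(b\ge h_t),
\]
where $h_t\in\B\cup\{\infty\}$ is the minimum winning bid. The utility of bid $b$ at value $v$ is $u_t(v,b)=v\,x_t(b)-p_t(b)$.

\paragraph{Repeated bidding} Values $V_1,V_2,\dots$ are i.i.d.\ from an arbitrary distribution $F$ on $[0,1]$. In round $t$ the buyer draws a strategy $s_t:[0,1]\to\B$, bids $s_t(V_t)$, and then observes the format. The format may depend on $F$, on the entire past, and on the distribution of $s_t$. It may not depend on $V_t$ or on the buyer's coins in round $t$. We put
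\[
u_t(s\mid F)=\E[u_t(V,s(V))],\qquad \Rev_t(s\mid F)=\E[p_t(s(V))],
\]
where the expectation is over $V\sim F$ and the coins of $s$, with the past and the format held fixed.

\paragraph{Regret} The regret of a value and of a distribution are
\[
\reg_T(v)=\sup_{b\in\B}\sum_{t=1}^T\big(u_t(v,b)-\E[u_t(v,s_t(v))]\big),\qquad
\reg_T(F)=\sup_{s}\sum_{t=1}^T\big(u_t(s\mid F)-u_t(s_t\mid F)\big).
\]
Clearly $\reg_T(F)\le\sup_v\reg_T(v)$. The pseudo-regret used in~\cite{KSS24,CLWZ26} is at most $\E[\reg_T(F)]$.

\paragraph{Strategic robustness} Let $\Myer(F)=\sup_{r\in[0,1]} r\cdot\Prob_{V\sim F}(V\ge r)$. The excess is $\sum_{t\le T}\Rev_t(s_t\mid F)-T\cdot\Myer(F)$. In the language of~\cite{CLWZ26}, an algorithm is $g(T)$-strategically robust if its expected excess is at most $g(T)$.

\paragraph{Increments} Given bids $0=b_0\le b_1\le\dots\le b_K$ and a format $(x,p)$, let $\Delta x_j=x(b_j)-x(b_{j-1})$ and $\Delta p_j=p(b_j)-p(b_{j-1})$. Each of these two sequences is nonnegative and sums to at most $1$. Moreover,
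\begin{equation}\label{eq:inc}
p(b_J)=\sum_{j=1}^J\Delta p_j,\qquad u(v,b_J)=v\,x(0)+\sum_{j=1}^J(v\,\Delta x_j-\Delta p_j).
\end{equation}

\section{Optimal Regret with Zero Excess}

We prove the following two theorems. Both hold for every sequence of formats, and hence against adaptive sellers.

\begin{theorem}[Reduction]\label{thm:reduction}
Let $|\B|=K+1$ and $T\ge2$. Suppose an OLO algorithm over the simplex has regret at most $g(T,K)$ on every sequence of at most $T$ reward vectors in $[-1,1]^{K+1}$. Then there is a bidding algorithm such that, for all monotone formats, all $v\in[0,1]$ and all $F$,
\[
\reg_T(v)\le g(T,K)+12\lceil\sqrt T\,\rceil,\qquad \sum_{t=1}^T\Rev_t(s_t\mid F)\le T\cdot\Myer(F).
\]
\end{theorem}

\begin{theorem}[First-price auctions]\label{thm:main}
For every $\B$ there is a bidding algorithm for first-price auctions such that, for all $T\ge1$, all $v\in[0,1]$ and all $F$,
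\[
\reg_T(v)\le 80\sqrt T,\qquad \sum_{t=1}^T\Rev_t(s_t\mid F)\le T\cdot\Myer(F).
\]
It uses $O(t)$ arithmetic operations in round $t$.
\end{theorem}

In both algorithms every strategy is non-decreasing and uses finitely many bids, and its distribution depends only on past formats.

\subsection{A Reduction that Ignores the Value Distribution}

Fix an integer $m\ge2$ and bids $0=b_0\le\dots\le b_K$ in $\B$. The \emph{type} of a value $v$ is
\[
\iota(v)=(\lfloor mv\rfloor-1)_+\in\{0,\dots,m-1\}.
\]
Type $i$ has nominal value $v_i=i/m$, so $0\le v-v_{\iota(v)}<2/m$. Type $0$ always bids $0$. Each type $i\in[m-1]$ has an \emph{advisor}, which proposes a distribution over $\{0,\dots,K\}$ in every round. Let $a_{ij}$ be the probability that it proposes an index at least $j$. The \emph{advisor's regret} is the regret that value $v_i$ would have, against the best bid in $\B$, if it followed these proposals.

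A strategy is given by thresholds $L_1\le\dots\le L_K$ in $[m]$. Type $i$ bids $b_J$ with $J=|\{j:L_j\le i\}|$. Define
\[
Y(l)=\frac m{l+1},\quad \omega(l)=\frac ml\quad(l\in[m-1]),\qquad Y(m)=\omega(m)=0.
\]
For random thresholds and a format, we track
\begin{equation}\label{eq:rrho}
r_i=\sum_{j=1}^K\big(a_{ij}-\Prob(L_j\le i)\big)(v_i\Delta x_j-\Delta p_j),\qquad
\rho=\sum_{j=1}^K\Delta p_j\,\E[Y(L_j)].
\end{equation}
By \eqref{eq:inc}, $r_i\in[-2,2]$ is the advisor's utility minus the algorithm's utility at value $v_i$. The number $\rho\in[0,m/2]$ bounds the revenue under every distribution.

\begin{lemma}\label{lem:er}
The strategy $s$ defined by the thresholds satisfies $\Rev(s\mid F)\le\rho\cdot\Myer(F)$ for every $F$.
\end{lemma}
\begin{proof}
For $l\in[m-1]$ we have $\Prob(\iota(V)\ge l)=\Prob(V\ge\frac{l+1}m)\le\Myer(F)\,Y(l)$. For $l=m$ the probability is zero. By \eqref{eq:inc}, $\Rev(s\mid F)=\sum_j\Delta p_j\,\Prob(\iota(V)\ge L_j)$, and $V$ is independent of $L_j$.
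\end{proof}

The algorithm stores numbers $z_1,\dots,z_{m-1}\ge0$ and $\lambda>0$. With $\phi(z)=(z_+)^4$, put
\[
w_i^+=\phi(z_i+1)-\phi(z_i),\qquad w_i^-=\phi(z_i)-\phi(z_i-1).
\]
Since $z_i\ge0$ and $\phi(z_i-1)\le(z_i-1)^4$,
\begin{equation}\label{eq:w}
0\le w_i^-\le w_i^+,\qquad w_i^+\ge4z_i^3,\qquad w_i^+-w_i^-\le12z_i^2+2.
\end{equation}
For $j\in[K]$ and $l\in[m]$, with sums over types $i\in[m-1]$, let
\begin{equation}\label{eq:G}
G_j(l)=\lambda\,\omega(l)+\sum_{i\ge l}w_i^+(1-a_{ij})-\sum_{i<l}w_i^-a_{ij}.
\end{equation}
This is strictly decreasing in $l$, with $G_j(1)>0\ge G_j(m)$. Its linear interpolation therefore has a unique zero $\tau_j\in(1,m]$. Since $a_{ij}$ is non-increasing in $j$, the function $G_j$ is non-decreasing in $j$. Hence $\tau_1\le\dots\le\tau_K$.

\begin{algorithm}[ht]
\caption{One epoch of robust bidding}\label{alg:epoch}
\KwIn{$m\ge2$, bids $0=b_0\le\dots\le b_K$, and an advisor for each type $i\in[m-1]$.}
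Bid $0$ in each of $2m$ \emph{idle} rounds\;
Set $\lambda\gets90m^3$ and $z_i\gets0$ for all $i$\;
\For{each of $m^2$ \emph{active} rounds}{
Collect the advice $(a_{ij})$ and compute $\tau_1,\dots,\tau_K$ from \eqref{eq:G}\;
Draw one $U$ uniformly from $[0,1)$ and set $L_j=\lfloor\tau_j+U\rfloor$ for all $j$\;
Observe the value $V$ and bid $b_J$, where $J=|\{j:L_j\le\iota(V)\}|$\;
Observe the format, pass it to the advisors, and compute $r_i$ and $\rho$ from \eqref{eq:rrho}\;
Set $z_i\gets(z_i+r_i/2)_+$ for all $i$, and $\lambda\gets\lambda\exp\big(\frac{\rho-1}{2m}\big)$\;
}
\end{algorithm}

The thresholds in Algorithm~\ref{alg:epoch} are ordered, as required. With $l_j=\lceil\tau_j\rceil-1\in[m-1]$, they satisfy
\begin{equation}\label{eq:balance}
L_j\in\{l_j,l_j+1\},\qquad \E[G_j(L_j)]=0.
\end{equation}

\subsection{The Potential Argument}

\begin{lemma}\label{lem:pot}
For every $n\le m^2$, the sums over the first $n$ active rounds satisfy
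\[
\sum_t r_{t,i}\le8m\quad\text{for all }i\in[m-1],\qquad \sum_t\rho_t\le n+2m.
\]
\end{lemma}
\begin{proof}
Let $\Phi=m\lambda+\sum_iz_i^4$. We bound its change in one round, and use primes for the updated quantities.

\paragraph{The types.} We have
\[
a_{ij}-\one(L_j\le i)=a_{ij}\one(i<L_j)-(1-a_{ij})\one(i\ge L_j).
\]
So $r_i=r_i^+-r_i^-$, where the two nonnegative terms are
\begin{align*}
r_i^+&=\E\sum_j\big[a_{ij}\one(i<L_j)\,v_i\Delta x_j+(1-a_{ij})\one(i\ge L_j)\,\Delta p_j\big],\\
r_i^-&=\E\sum_j\big[a_{ij}\one(i<L_j)\,\Delta p_j+(1-a_{ij})\one(i\ge L_j)\,v_i\Delta x_j\big].
\end{align*}
By convexity, $\phi(z_i+y)-\phi(z_i)\le\max\{w_i^+y,w_i^-y\}$ for $|y|\le1$. Taking $y=r_i/2$ and using $w_i^-\le w_i^+$ gives
\begin{equation}\label{eq:types}
2\big((z_i')^4-z_i^4\big)\le w_i^+r_i^+-w_i^-r_i^-.
\end{equation}

\paragraph{The revenue.} Apply $e^y\le1+y+y^2$ to $y=\frac{\rho-1}{2m}\in[-1,1]$, and use $(\rho-1)^2\le\rho^2+1$. This gives
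\[
2m(\lambda'-\lambda)\le\lambda\Big(\rho+\frac{\rho^2}m-1+\frac1m\Big).
\]
By Cauchy--Schwarz, $\rho^2\le\sum_j\Delta p_j\,\E[Y(L_j)^2]$. Also $Y(l)+Y(l)^2/m\le\omega(l)$, because $l(l+2)\le(l+1)^2$. Since $\sum_j\Delta x_j\le1$, we get
\begin{equation}\label{eq:lambda}
2m(\lambda'-\lambda)\le\lambda\sum_j\Delta p_j\,\E[\omega(L_j)]-\lambda\sum_j\Delta x_j+\frac\lambda m.
\end{equation}

\paragraph{Cancellation.} Add \eqref{eq:lambda} to the sum of \eqref{eq:types} over $i$. The coefficient of $\Delta p_j$ is $\E[G_j(L_j)]$, which vanishes by \eqref{eq:balance}. What remains is
\begin{equation}\label{eq:drift}
2(\Phi'-\Phi)\le\frac\lambda m+\sum_j\Delta x_j\,\E[H_j(L_j)],
\end{equation}
where
\[
H_j(l)=-\lambda+\sum_{i<l}v_iw_i^+a_{ij}-\sum_{i\ge l}v_iw_i^-(1-a_{ij}).
\]
Fix $j$ and put $\theta=l_j/m$. By \eqref{eq:balance}, adding $\theta G_j$ to $H_j$ does not change the expectation. For $l\in\{l_j,l_j+1\}$,
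\[
H_j(l)+\theta G_j(l)=\lambda(\theta\omega(l)-1)+\sum_{i<l}a_{ij}(v_iw_i^+-\theta w_i^-)+\sum_{i\ge l}(1-a_{ij})(\theta w_i^+-v_iw_i^-).
\]
The first term is at most zero. In the first sum $v_i\le\theta$, and in the second $v_i\ge\theta$. In both sums, the difference in $w_i^\pm$ therefore equals
\[
\min\{v_i,\theta\}\,w_i^+-\max\{v_i,\theta\}\,w_i^-=\max\{v_i,\theta\}(w_i^+-w_i^-)-|v_i-\theta|\,w_i^+.
\]
By \eqref{eq:w}, this is at most $2+12z_i^2-4|v_i-\theta|z_i^3$.

For $d>0$ we have $\max_{z\ge0}(12z^2-4dz^3)=16/d^2$. So a type $i\ne l_j$ contributes at most $2+16m^2/(i-l_j)^2$. The type $i=l_j$ contributes at most $2+12z_i^2\le2+36m^2+z_i^4/m^2$. Summing over the types,
\[
\E[H_j(L_j)]\le2m+\frac{16\pi^2}3m^2+36m^2+\frac1{m^2}\sum_iz_i^4\le90m^2+\frac1{m^2}\sum_iz_i^4.
\]

\paragraph{Summing over time.} Now \eqref{eq:drift} gives $2(\Phi'-\Phi)\le90m^2+\Phi/m^2$, that is,
\[
\Phi'+90m^4\le\Big(1+\frac1{2m^2}\Big)(\Phi+90m^4).
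\]
Initially $\Phi=90m^4$. After $n\le m^2$ rounds, $\Phi\le(2\sqrt e-1)\cdot90m^4<207m^4$. Thus $z_i<4m$, and $\sum_tr_{t,i}\le2z_i\le8m$. Also $\lambda$ has grown by a factor of at most $2\sqrt e-1<e$, so $\sum_t(\rho_t-1)\le2m$.
\end{proof}

\begin{lemma}\label{lem:epoch}
Consider the first $n$ rounds of an epoch, idle rounds included. For every $F$, the revenue in these rounds is at most $n\cdot\Myer(F)$. Every value has regret at most $12m+R$ in these rounds, where $R\ge0$ bounds the regret of each advisor in the active ones.
\end{lemma}
\begin{proof}
Idle rounds yield no revenue. If $n>2m$, Lemmas~\ref{lem:er} and~\ref{lem:pot} bound the revenue by $((n-2m)+2m)\,\Myer(F)$.

The idle rounds add at most $2m$ to the regret. In an active round, a value $v$ of type $i$ bids as $v_i$ does, and $0\le u_t(v,b)-u_t(v_i,b)\le2/m$ for every $b$. So the regret of $v$ in the active rounds exceeds that of $v_i$ by at most $2m$. For $i\ge1$, the regret of $v_i$ is at most $8m+R$ by Lemma~\ref{lem:pot}. For $i=0$, bidding zero is optimal.
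\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Run one epoch with $m=\lceil\sqrt T\,\rceil$ and all bids of $\B$, and stop after $T$ rounds. The advisor of type $i$ is a copy of the OLO algorithm that receives the rewards $(u_t(v_i,b_j))_{j=0}^K$. Apply Lemma~\ref{lem:epoch}.
\end{proof}

\subsection{Advisors whose Regret Does Not Depend on the Number of Bids}

\begin{lemma}\label{lem:tree}
Let $m\ge2$ be a power of two. Consider reward functions $g_t:\{0,\dots,m-1\}\to[0,1]$ with $g_t(j')\ge g_t(j)-(j'-j)/m$ whenever $j<j'$. There is a full-information algorithm that outputs distributions on $\{0,\dots,m-1\}$ and has regret at most $7m$ over any $n\le m^2$ rounds.
\end{lemma}
\begin{proof}
Place $0,\dots,m-1$ in order at the leaves of a complete binary tree. Each internal node stores a number $y_t\in[0,1]$, with $y_1=1$. Its distribution mixes those of its children, with weight $y_t$ on the right child. The algorithm outputs the root's distribution.

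Consider a node with $\ell m$ leaves. Let $d_t$ be the expected reward of its right child minus that of its left child. The hypothesis gives $d_t\in[-\ell,1]$. In every round, the node sets $y_{t+1}$ to the projection of $y_t+\eta d_t$ onto $[0,1]$, where $\eta=1/(2m\sqrt\ell)$. For $y^*\in[0,1]$, the projection satisfies
\[
\eta d_t(y^*-y_{t+1})\le(y_{t+1}-y_t)(y^*-y_{t+1})\le\tfrac12\big[(y^*-y_t)^2-(y^*-y_{t+1})^2\big].
\]
Since $|d_t|\le1$, it follows that
\[
\sum_td_t(y^*-y_t)\le\frac1{2\eta}+\sum_t|y_{t+1}-y_t|.
\]
Each downward step has length at most $\eta\ell$. Since $y_1=1$, the total upward movement is at most the total downward movement. The right side is thus at most $\frac1{2\eta}+2\eta\ell m^2=2m\sqrt\ell$.

Taking $y^*\in\{0,1\}$ shows that the node earns at most $2m\sqrt\ell$ less than either child. Along the path from the root to any leaf, these losses sum to at most $2m\sum_{k\ge0}2^{-k/2}<7m$.
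\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Run epochs with $m=2,4,8,\dots$ in succession. In the epoch with parameter $m$, use the bids $b_j=\max(\B\cap[0,j/m])$ for $0\le j\le m-1$. The advisor of type $i$ runs Lemma~\ref{lem:tree} on
\[
g_t(j)=(v_i-j/m)_+\cdot\one(j/m\ge h_t),
\]
and proposes the index $\min\{j,i\}$ in place of $j$. These rewards satisfy the hypothesis of the lemma. Indeed, if $j/m<h_t$ then $g_t(j)=0$, and otherwise the indicator is $1$ at both $j$ and $j'$.

\paragraph{The advisors.} Since $h_t\in\B\cup\{\infty\}$, we have $b_j\ge h_t$ exactly when $j/m\ge h_t$. Together with $b_j\le j/m$, this gives $u_t(v_i,b_{\min\{j,i\}})\ge g_t(j)$ for every $j$. A comparator $b\le v_i$ satisfies $u_t(v_i,b)\le g_t(\lceil mb\rceil)+1/m$. A comparator $b>v_i$ has utility at most $0\le g_t(0)$. So each advisor has regret at most $7m+m=8m$.

\paragraph{Adding the epochs.} By Lemma~\ref{lem:epoch}, every prefix of an epoch has regret at most $20m$ and excess at most zero. This proves the revenue bound. Suppose round $T$ lies in the epoch with parameter $m^*$. Then $m^*\le2\sqrt T$, because either $m^*=2$ or an epoch longer than $(m^*/2)^2$ has been completed. The regret is at most $20(2+4+\dots+m^*)\le80\sqrt T$.

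Finally, updating the $m-1$ trees and computing all $G_j(l)$ by prefix sums takes $O(m^2)=O(t)$ operations.
\end{proof}

\section{The Trade-off between Regret and Revenue}\label{sec:tradeoff}

We now push the revenue below the benchmark. In this section regret is measured on average over $F$, as in~\cite{CLWZ26}, and the horizon is known. For $\eps\in[0,1/2]$ let
\[
\psi(\eps)=\ln\frac1{1-\eps}-\eps,\qquad\text{so that}\qquad \frac{\eps^2}2\le\psi(\eps)\le\eps^2.
\]

\begin{theorem}[Upper bound]\label{thm:upper}
For every $\B$, $T$ and $\eps\in[0,1/2]$, there is an algorithm for first-price auctions such that, for every $F$ and every seller,
\begin{align*}
\E[\reg_T(F)]&\le\psi(\eps)\,T\cdot\Myer(F)+104\sqrt T,\\
\E\Big[\sum_{t=1}^T\Rev_t(s_t\mid F)\Big]&\le(1-\eps)\,T\cdot\Myer(F)+12\sqrt T.
\end{align*}
In addition, its excess is never positive.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
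Let $h\in\B\cap(0,1/3]$, and suppose $h_t=h$ in every round. There is an absolutely continuous $F$ with $\Myer(F)=h$ for which the following holds for all $\eps\in[0,1/2]$. Every algorithm with expected revenue at most $(1-\eps)T\cdot\Myer(F)$ has expected regret at least $\psi(\eps)T\cdot\Myer(F)$.
\end{theorem}

\begin{corollary}\label{cor}
For $T\ge16$, one algorithm has expected regret at most $105\sqrt T$ and expected excess at most $12\sqrt T-\Myer(F)T^{3/4}$ for every $F$. Conversely, fix $C>0$. On the instance of Theorem~\ref{thm:lower}, expected regret at most $C\sqrt T$ forces expected excess at least $-\sqrt{2Ch}\,T^{3/4}$ for all large $T$.
\end{corollary}
\begin{proof}
For the first claim take $\eps=T^{-1/4}$ in Theorem~\ref{thm:upper}. For the second, suppose the expected revenue is $(1-\eps')Th$ with $\eps'>0$. Theorem~\ref{thm:lower} with $\eps=\min\{\eps',1/2\}$ gives $Th\eps^2/2\le C\sqrt T$. For large $T$ this forces $\eps=\eps'\le\sqrt{2C/h}\,T^{-1/4}$.
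\end{proof}

\subsection{Thinning a Strategy}

For a distribution $\hF$, let $\hat v(q)=\inf\{v\in[0,1]:\hF(v)\ge1-q\}$. This function is non-increasing, and $q\,\hat v(q)\le\Myer(\hF)$. Draw $U'$ uniformly from $[0,1]$ and define the randomized quantile
\[
Q(v)=\Prob_{\hF}(V>v)+U'\cdot\Prob_{\hF}(V=v).
\]
It is non-increasing in $v$. When $V\sim\hF$, the variable $Q(V)$ is uniform and $V=\hat v(Q(V))$ almost surely.

Let $\sigma$ be a non-decreasing strategy with bids among $0=b_0<\dots<b_K$, and let $c_j=\Prob_{\hF}(\sigma(V)\ge b_j)$. For $\kappa>0$, the \emph{$(\hF,\kappa)$-thinning} of $\sigma$ is the random strategy $s$ defined by
\[
s(v)\ge b_j\iff\sigma(v)\ge b_j\ \text{ and }\ Q(v)<q_j:=\frac{c_j}{1+\kappa}\qquad(j\in[K]).
\]
Both conditions become harder as $j$ grows and easier as $v$ grows. So $s$ is well defined and non-decreasing, and $s\le\sigma$.

We also need the payment that a truthful auction would charge for the same allocation. For a non-decreasing $s$, put $\theta_j=\inf\{v:s(v)\ge b_j\}$ and
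\begin{equation}\label{eq:pay}
P_s(v)=v\,x(s(v))-\int_0^vx(s(y))\,\mathrm dy=\sum_{j:\,s(v)\ge b_j}\theta_j\,\Delta x_j.
\end{equation}
Let $\Pay(s\mid F)=\E[P_s(V)]$ with $V\sim F$.

\begin{lemma}\label{lem:thin}
In any monotone format, $D=u(\sigma\mid\hF)-u(s\mid\hF)$ lies in $[-1,1]$, and
\[
D+\kappa\,\Rev(s\mid\hF)\le\min\big\{\Myer(\hF)\ln(1+\kappa),\ \kappa\,\Pay(s\mid\hF)\big\}.
\]
\end{lemma}
\begin{proof}
Under $\hF$, the event $\sigma(V)\ge b_j$ agrees almost surely with $Q(V)<c_j$. Hence $s(V)\ge b_j$ agrees almost surely with $Q(V)<q_j$. By \eqref{eq:inc}, thinning reduces the revenue by $\sum_j\Delta p_j(c_j-q_j)=\kappa\,\Rev(s\mid\hF)$. It reduces the expected value obtained by
\[
S=\sum_j\Delta x_j\int_{q_j}^{(1+\kappa)q_j}\hat v(q)\,\mathrm dq.
\]
Both reductions lie in $[0,1]$, and $D=S-\kappa\,\Rev(s\mid\hF)$. It remains to bound $S$.

The first bound follows from $\hat v(q)\le\Myer(\hF)/q$. For the second, if $s(v)\ge b_j$ then $1-\hF(v)\le Q(v)<q_j$, so $v\ge\hat v(q_j)$. Thus $\theta_j\ge\hat v(q_j)$ for every outcome of $U'$ in which some value bids at least $b_j$. Therefore $\Pay(s\mid\hF)\ge\sum_j\Delta x_j\,q_j\hat v(q_j)\ge S/\kappa$.
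\end{proof}

If $\sigma$ is random, we thin each realization, and the lemma holds after averaging.

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\hF_t$ be the empirical distribution of $V_1,\dots,V_{t-1}$, with $\hF_1$ the point mass at $0$. Algorithm~\ref{alg:thin} tunes the amount of thinning by exponential weights on two constraints.

\begin{algorithm}[ht]
\caption{Adaptive thinning}\label{alg:thin}
\KwIn{$T$, a base algorithm, and a rule that defines $\alpha_t,\beta_t\in[-2,2]$.}
\For{$t=1,\dots,T$}{
Get $\sigma_t$ from the base algorithm\;
Set $\kappa_t=\exp\big(\frac1{2\sqrt T}\sum_{k<t}(\beta_k-\alpha_k)\big)$\;
Bid according to the $(\hF_t,\kappa_t)$-thinning $s_t$ of $\sigma_t$\;
Observe the format, pass it to the base algorithm, and compute $\alpha_t$ and $\beta_t$\;
}
\end{algorithm}

\begin{proof}
The base algorithm is that of Theorem~\ref{thm:main}. Since $s_t\le\sigma_t$ and payments are monotone, the excess is never positive. Write $D_t=u_t(\sigma_t\mid\hF_t)-u_t(s_t\mid\hF_t)$ and use the rule
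\[
\alpha_t=D_t-\psi(\eps)\Myer(\hF_t),\qquad\beta_t=\Rev_t(s_t\mid\hF_t)-(1-\eps)\Myer(\hF_t).
\]
We have $\max_{\kappa\ge0}[\ln(1+\kappa)-(1-\eps)\kappa]=\psi(\eps)$. So Lemma~\ref{lem:thin} gives $\alpha_t+\kappa_t\beta_t\le0$. By Lemma~\ref{lem:hedge}, both $\sum_t\alpha_t$ and $\sum_t\beta_t$ are at most $4\sqrt T$.

Let $e_t=\|F-\hF_t\|_\infty$. For a non-decreasing strategy $s$, the functions $v\,x_t(s(v))$ and $p_t(s(v))$ are non-decreasing with values in $[0,1]$. By Lemma~\ref{lem:est}, replacing $\hF_t$ with $F$ changes revenues and $\Myer$ by at most $e_t$, and utilities by at most $2e_t$. Hence
\begin{align*}
\reg_T(F)&\le80\sqrt T+\sum_t(D_t+4e_t)\le\psi(\eps)T\cdot\Myer(F)+84\sqrt T+5\sum_te_t,\\
\sum_t\Rev_t(s_t\mid F)&\le(1-\eps)T\cdot\Myer(F)+4\sqrt T+2\sum_te_t.
\end{align*}
Finally, $\E[\sum_te_t]\le4\sqrt T$ by Lemma~\ref{lem:est}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

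\begin{proof}
Let $F$ be supported on $[h,3h]$, with $1-F(v)=h/v$ on $[h,2h]$ and $1-F(v)=(3h-v)/(2h)$ on $[2h,3h]$. Then $\Myer(F)=h$. Let $v_F(q)\ge h$ be the value with upper quantile $q$, so that $v_F(q)=h/q$ for $q\in[1/2,1]$. The function
\[
W(q)=\int_0^q(v_F(y)-h)\,\mathrm dy
\]
is concave and non-decreasing. Always bidding $h$ earns $W(1)$ per round.

Let $q_t$ be the unconditional probability that the algorithm wins in round $t$. Its expected payment in that round is at least $hq_t$. Its expected utility is at most $W(q_t)$, since the best event of probability $q_t$ on which to win consists of the highest values. The revenue assumption gives $\frac1T\sum_tq_t\le1-\eps$. By Jensen's inequality, the expected regret is at least
\[
T\big(W(1)-W(1-\eps)\big)=T\int_{1-\eps}^1\Big(\frac hq-h\Big)\mathrm dq=Th\,\psi(\eps).\qedhere
\]
\end{proof}

\section{Multiple Buyers}

Let $\B$ be finite with $K+1\ge2$ elements. There are $n$ buyers, whose values are drawn independently from $F_1,\dots,F_n$ in every round. Before seeing the current values and coins, the seller chooses a single-item auction. We assume that each buyer faces a monotone format for every fixed profile of opposing bids, and that she observes this format afterwards. First-price auctions with reserves and with ties broken by a ranking are an example. Let $\Myer(F_1,\dots,F_n)$ be the optimal revenue of a truthful, individually rational auction~\cite{Mye81}.

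\begin{theorem}\label{thm:multi}
There is an algorithm that needs to know only $\B$ and $T$, and has the following property. If all buyers use it, the seller's expected revenue is at most
\[
T\cdot\Myer(F_1,\dots,F_n)+12n\sqrt T.
\]
In first-price auctions, its expected regret is at most $100\sqrt T$ whatever the other buyers do. For general monotone formats, the same revenue bound is attained with expected regret $O(\sqrt{T\log(K+1)})$.
\end{theorem}
\begin{proof}
Each buyer runs Algorithm~\ref{alg:thin}. The base is the algorithm of Theorem~\ref{thm:main} in first-price auctions, and that of Theorem~\ref{thm:reduction} with multiplicative weights in general. The rule is
\[
\alpha_t=D_t,\qquad\beta_t=\Rev_t(s_t\mid\hF_t)-\Pay_t(s_t\mid\hF_t).
\]
The second bound in Lemma~\ref{lem:thin} gives $\alpha_t+\kappa_t\beta_t\le0$, so both sums are at most $4\sqrt T$. As in the proof of Theorem~\ref{thm:upper}, the expected regret exceeds the bound for the base by at most $4\sqrt T+4\,\E[\sum_te_t]\le20\sqrt T$. The function $P_s$ in \eqref{eq:pay} is also non-decreasing with values in $[0,1]$. So for buyer $i$, Lemma~\ref{lem:est} gives
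\begin{equation}\label{eq:multi}
\E\sum_t\big(\Rev_t(s_t\mid F_i)-\Pay_t(s_t\mid F_i)\big)\le4\sqrt T+2\,\E\sum_te_t\le12\sqrt T.
\end{equation}

Now fix a round, and condition on the past, the seller's auction, and all buyers' coins. Composing the auction with the strategies gives a feasible allocation rule that is non-decreasing in each buyer's own value. By Myerson's payment formula~\cite{Mye81}, charging the payments \eqref{eq:pay} makes this rule truthful and individually rational. Its expected revenue is therefore at most $\Myer(F_1,\dots,F_n)$.

Given the past and the auction, the format faced by buyer $i$ is independent of her current value and coins. So $\E[\Pay_t(s_t\mid F_i)]$ is her expected payment in this truthful auction, and $\E[\Rev_t(s_t\mid F_i)]$ is her actual expected payment. Summing \eqref{eq:multi} over the buyers completes the proof.
\end{proof}

\section{Conclusion}

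For one buyer in first-price auctions, strategic robustness costs at most a constant factor in worst-case regret. Optimal regret is compatible with zero excess, without any knowledge of the distribution, the horizon, or any restriction on the number of bids. At the same order of regret, the buyer can withhold revenue of order $T^{3/4}$, and in the worst case no more. We leave open whether several buyers can attain zero excess with $O(\sqrt T)$ regret. It would also be interesting to know what survives when the buyer learns only whether she won.

\appendix
\section{Useful Lemmas}

\begin{lemma}\label{lem:hedge}
Let $\alpha_t,\beta_t\in[-2,2]$, and define $\kappa_t$ as in Algorithm~\ref{alg:thin}. If $\alpha_t+\kappa_t\beta_t\le0$ for all $t\in[T]$, then $\sum_t\alpha_t\le4\sqrt T$ and $\sum_t\beta_t\le4\sqrt T$.
\end{lemma}
\begin{proof}
Put $\eta=1/(2\sqrt T)$, $A_t=\exp(\eta\sum_{k<t}\alpha_k)$ and $B_t=\exp(\eta\sum_{k<t}\beta_k)$. Then $\kappa_t=B_t/A_t$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
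\[
A_{t+1}+B_{t+1}\le\Big(1+\frac1T\Big)(A_t+B_t)+\eta A_t(\alpha_t+\kappa_t\beta_t)\le\Big(1+\frac1T\Big)(A_t+B_t).
\]
So $A_{T+1}+B_{T+1}\le2e$, and both sums are at most $2\sqrt T\ln(2e)\le4\sqrt T$.
\end{proof}

\begin{lemma}\label{lem:est}
Let $e_t=\|F-\hF_t\|_\infty$. Every non-decreasing $f:[0,1]\to[0,1]$ satisfies $|\E_Ff-\E_{\hF_t}f|\le e_t$. Also $|\Myer(F)-\Myer(\hF_t)|\le e_t$, and $\E[\sum_{t=1}^Te_t]\le4\sqrt T$.
\end{lemma}
\begin{proof}
The two distributions give probabilities within $e_t$ of each other to every interval $(v,1]$ or $[v,1]$. This proves the claim about $\Myer$. It also proves the claim about $f$, because $\E f=\int_0^1\Prob(f(V)>y)\,\mathrm dy$. The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} states that $\Prob(e_t>y)\le2\exp(-2(t-1)y^2)$ for $t\ge2$ and $y>0$. Integrating gives $\E[e_t]\le\sqrt{\pi/(2(t-1))}$. With $e_1\le1$, the sum is at most $1+\sqrt{2\pi T}\le4\sqrt T$.
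\end{proof}

\end{document}
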